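\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\mS{\mathcal{S}}
\def\mP{\mathcal{P}}
\def\mB{\mathcal{B}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bs{{\bf s}}

\begin{document}

\title{Frequency Hopping Sequence Sets from Multiplicative and Additive Groups beyond the Peng--Fan Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Niu and Xing constructed frequency hopping sequence (FHS) sets with parameters $(q^m-1,e,rq^t;e+1)$, where $r\mid q-1$ and $e=(q^{m-t}-1)/r$. For $r\ge2$ their optimality condition excludes every $t\ge m/2$. We improve these sets outside the optimal range, keeping the length $N$ and the alphabet. For even $m$ and $t\ge m/2+O(\log m)$, we multiply the family size by $q^{m/2}$ and lower the correlation at the same time. For every $m$, we reduce the gap $\Delta$ to the Peng--Fan bound to $\Delta/r+O(\sqrt{\Delta\log N})$, and to $O(\sqrt{\Delta\log N})$ if $m-t$ divides $m$. We also prove that the Peng--Fan bound is unattainable for infinitely many of these parameters, and we give two explicit families that exceed the bound and are nevertheless optimal.
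\end{abstract}

\section{Introduction}
In a frequency-hopping multiple access system, each user changes carrier according to a periodic sequence, and two users interfere when they occupy the same frequency. The size of the sequence set limits the number of users, and its maximum Hamming correlation $H_m$ measures the worst interference. For a given length and alphabet one therefore wants many sequences and a small $H_m$.

We write $(N,M,\lambda;k)$ for a set of $M$ sequences of length $N$ over $k$ frequencies with $H_m=\lambda$, and $(N,M,{\le}\lambda;k)$ if $H_m\le\lambda$. A set is \emph{optimal} if no set with the same $N$, $M$ and $k$ has a smaller $H_m$. The usual way to prove optimality is to meet the Peng--Fan bound \cite{PF}. Throughout, $q$ is a prime power, $r\mid q-1$, $0\le t\le m-1$, and
\[
N=q^m-1,\qquad e=\frac{q^{m-t}-1}{r},\qquad \ell=e+1,\qquad \Delta=\frac{(r-1)q^t}{\ell}.
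\]

\subsection{Known results}
The following constructions are the closest to ours.
\begin{itemize}
\item[(1)] Lempel and Greenberger \cite{LG} used additive subgroups. Their method gives optimal $(q^m-1,q^{m-t},q^t;q^{m-t})$ sets.
\item[(2)] For $q=kf+1$, Ding and Yin \cite{DY} used multiplicative subgroups to obtain $(q-1,k,f;k+1)$ sets and $(q-1,k,{\le}f+2;k)$ sets; see the corrections in \cite{HY}. Chung and Yang \cite[Theorem 13]{CY} lowered $f+2$ to $f+1$ under the assumption that certain cyclotomic numbers vanish.
\item[(3)] Niu and Xing \cite{NX} combined the two kinds of subgroup. For $r\ge2$ they obtained $(N,e,rq^t;\ell)$ sets, and showed that these meet the Peng--Fan bound if $q^m-1<e^2+(e+1)q^t-3e$.
\end{itemize}
Larger families come from cyclic codes \cite{D09,CLLL}, and from a Gilbert--Varshamov argument when the correlation exceeds the Peng--Fan bound by a fixed fraction of the length \cite{NXY}.

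The number $\Delta$ measures how far the sets in (3) are from the bound. Indeed,
\begin{equation}\label{eq:gap}
rq^t=\frac{q^m}{\ell}+\Delta,
\end{equation}
and the Peng--Fan bound is within $2$ of $q^m/\ell$. The hypothesis in (3) is equivalent to $e\ge(r-1)q^t+3$, so it forces $\Delta<1$. It fails whenever $t\ge m/2$, and $\Delta$ can be as large as a constant multiple of $N$.

\subsection{Our result}
We first extend the construction of \cite{NX} to subfields.

\begin{theorem}\label{thm:explicit}
Let $m=dn$ with $d\ge m-t$. Put $M_0=e$ if $r\ge2$, and $M_0=\ell$ if $r=1$. There is an explicit FHS set with parameters
\[
\left(N,\ M_0\,q^{d(2^n-n-1)},\ {\le}\,rq^{t+d-m}\,\frac{q^m-1}{q^d-1};\ \ell\right).
\]
Also, whenever $q^m=\kappa^n$ and $e\mid\kappa-1$, there is an explicit $(N,\,e\kappa^{2^n-n-1},\,{\le}N/e;\,\ell)$ FHS set.
\end{theorem}

The case $d=m$ gives the sets of \cite{NX}. The case $d=m/2$ gives $q^{m/2}$ times as many sequences, with correlation at most $rq^t(1+q^{-m/2})$. If $t=0$, then $N/e=r$, so the second statement enlarges the sets of \cite{DY,NX} at no cost in any other parameter.

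Our main result lowers the correlation as well. Its first row needs no further hypothesis.

\begin{theorem}\label{thm:main}
Let $r\ge2$. For each of the rows {\rm(a)--(d)} below, there is an FHS set of length $N$ over $\ell$ frequencies with the stated size and correlation.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|c|c}
\hline
 & Constraints & Size & Upper bound on $H_m-q^m/\ell$\\ \hline\hline
\cite{NX} & none & $e$ & $\Delta$\\ \hline
(a) & none & $e$ & $\Delta/r+22\sqrt{\Delta\ln N}$\\
(b) & $m$ even, $t\ge m/2$ & $eq^{m/2}$ & $\Delta/r+22\sqrt{\Delta\ln N}$\\
(c) & $e\mid q^m-1$ & $e$ & $22\sqrt{\Delta\ln N}$\\
(d) & $q^m$ a square, $e\mid q^{m/2}-1$ & $eq^{m/2}$ & $22\sqrt{\Delta\ln N}$\\ \hline
\end{tabular}
\end{center}
In particular, all these sets have $H_m<rq^t$ if $\Delta\ge2000\ln N$. This holds whenever $q^{2t-m}\ge2000\ln N$.
\end{theorem}

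Row (c) applies if $m-t$ divides $m$, which includes $t=0$ and $t=m-1$. Row (d) applies if $2(m-t)$ divides $m$. In two situations we can determine the least possible correlation exactly.

\begin{theorem}\label{thm:opt}
\begin{itemize}
\item[\rm(i)] Let $k\ge2$ divide $N$, and suppose that $q$ or $N/k$ is even. There is an explicit $(N,k,{\le}N/k+1;k)$ FHS set. It is optimal, with $H_m=N/k+1$, if $k$ is even and $N$ is not a square. The same holds if $k$ is odd and
\begin{equation}\label{eq:BRC}
x^2=Ny^2+(-1)^{(k-1)/2}kz^2
\end{equation}
has no nonzero integer solution.
\item[\rm(ii)] Let $m$ be even, $m/2<t<5m/6$ and $q^{m-t}\ge9$. Then Theorem \ref{thm:explicit} with $r=1$ and $d=m/2$ gives an optimal $(q^m-1,\,q^{3m/2-t},\,q^t+q^{t-m/2};\,q^{m-t})$ FHS set.
\end{itemize}
\end{theorem}

For $m\ge2$ the number $q^m-1$ is never a square \cite{Leb}. Part (i) places no upper limit on $N/k$. With $k=\ell$ it gives one more sequence than \cite{NX} and correlation $N/\ell+1\le rq^t$. For instance, it gives an optimal set whenever $r=2$, $2(m-t)\mid m$ and $q^{m-t}\equiv3\pmod4$. Both families exceed the Peng--Fan bound, so their optimality needs stronger lower bounds.

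One would like to meet the Peng--Fan bound for all $q,m,t,r$ by some other construction. Part (ii) of the next theorem shows that this is impossible.

\begin{theorem}\label{thm:limits}
Let $r\ge2$.
\begin{itemize}
\item[\rm(i)] The Peng--Fan bound for $e$ sequences of length $N$ over $\ell$ frequencies equals $rq^t$ if and only if $e\ge(r-1)q^t+2$. In that case every $(N,M,{\le}rq^t;\ell)$ FHS set has $M<\ell/(1-\Delta-2/\ell)$.
\item[\rm(ii)] If $\ell\mid N-1$ and $\ell^2\nmid eN+1$, then no set of $e$ sequences of length $N$ over $\ell$ frequencies meets the Peng--Fan bound. For each even $e$ this occurs for infinitely many $(q,m,t,r)$.
\item[\rm(iii)] If $q^m$ is a square and $q^{m/2}\ge5\ell$, then every set of $eq^{m/2}$ sequences of length $N$ over $\ell$ frequencies has $H_m>N/\ell+q^{m/2}/(5\ell)$.
\end{itemize}
\end{theorem}

By (i), the size $e$ in \cite{NX} is asymptotically the largest possible as $\Delta\to0$. Thus the gain in row (b) cannot extend to that range. Since $\sqrt\Delta$ has order $q^{m/2}/\ell$, part (iii) shows that the error term in row (d) is best possible up to a factor $O(\sqrt{\ln N})$.

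\subsection{Our techniques}
The proof of Theorem \ref{thm:main} has three steps:
\begin{itemize}
\item[(i)] take the orbit partition of \cite{NX}, but on a subfield $K$ of $\F_{q^m}$;
\item[(ii)] compose it with polynomials of low degree that map $\F_{q^m}$ into $K$;
\item[(iii)] overwrite a random fraction of about $1/\ell$ of the entries by the frequency that belongs to the one short orbit.
\end{itemize}
The short orbit is used too rarely, and this is the source of the gap $\Delta$. Step (iii) changes only $O(\Delta)$ coincidences in each correlation, so the random error has order $\sqrt{\Delta\ln N}$. Fully random sequences have an error of order $\sqrt{\ell\Delta\ln N}$.

The polynomials in step (ii) are the minimal value set polynomials studied by Borges and Concei\c{c}\~ao \cite{BC}; see also \cite{BR}. For a quadratic extension they are the norm-plus-trace functions of the Kasami codes \cite{Kas}. Our lower bounds adapt the Plotkin bound, the Bruck--Ryser--Chowla argument \cite{CR} and Levenshtein's bound of degree three \cite{Lev}.

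\subsection{Organization}
Section 2 fixes notation. Section 3 contains the algebraic construction, and Section 4 the random modification. Section 5 proves the lower bounds and the optimality statements. Section 6 lists what remains open.

\section{Preliminaries}
Let $\mS$ be an indexed family of $M$ sequences of length $N$ over $k$ frequencies. For $\bx,\by\in\mS$ and $\tau\in\mathbb Z_N$, put
\[
H_{\bx\by}(\tau)=\#\{i\in\mathbb Z_N:\ x_i=y_{i+\tau}\}.
\]
The triple $(\bx,\by,\tau)$ is \emph{nontrivial} if $\bx$ and $\by$ have different indices or $\tau\ne0$. Then $H_m(\mS)$ is the maximum of $H_{\bx\by}(\tau)$ over nontrivial triples. We call the $MN$ cyclic shifts of the members the \emph{words} of $\mS$. Two different words agree in at most $H_m(\mS)$ positions. The Peng--Fan bound \cite{PF} states that
\begin{equation}\label{eq:PF}
H_m(\mS)\ge\left\lceil\frac Nk-\frac{(k-1)N}{k(MN-1)}\right\rceil .
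\end{equation}

We fix a primitive element $\theta$ of $F=\F_{q^m}$. Identity \eqref{eq:gap} follows from $q^m=q^t(er+1)$. For $r\ge2$, the inequalities $\ell\le2e$ and $r\le2(r-1)$ give
\begin{equation}\label{eq:Delta}
\Delta>q^{2t-m}\qquad\text{and}\qquad \frac{q^m}{2\ell^2}\le\Delta\le\frac{2q^m}{\ell^2}.
\end{equation}

\section{Construction of FHS sets from subfields}
Let $K=\F_\kappa$ be a subfield of $F$, with $q^m=\kappa^n$. Let $G$ be a subgroup of $K^*$ of order $R$. Let $U\subset K$ be a vector space of size $w$ over some subfield of $K$ that contains $G$. We assume that
\begin{equation}\label{eq:data}
\kappa=w(eR+1),\qquad\text{and we put}\qquad h=w\,\frac{\kappa^n-1}{\kappa-1}.
\end{equation}
Let $\Gamma$ be the group of the $Rw$ maps $y\mapsto gy+u$ with $g\in G$ and $u\in U$. The first lemma is the partition of \cite{NX}.

\begin{lemma}\label{l:orbits}
The group $\Gamma$ has $\ell$ orbits on $K$, one of which is $U$. It acts freely on the other $e$ orbits, and also on $U$ if $R=1$.
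\end{lemma}
\begin{proof}
Clearly $U$ is an orbit, and the action on it is free if $R=1$. If $gy+u=y$ with $g\ne1$, then $y=(1-g)^{-1}u\in U$. So the action on $K\setminus U$ is free, and it has $(\kappa-w)/(Rw)=e$ orbits there.
\end{proof}

For $I\subseteq\{0,\dots,n-1\}$ write $x^I=\prod_{i\in I}x^{\kappa^i}$, and let $I+1$ be the translate of $I$ modulo $n$. Define
\[
\mP=\Big\{\sum_I a_Ix^I\in F[x]:\ a_{I+1}=a_I^{\kappa}\text{ for all }I\Big\}.
\]

\begin{lemma}\label{l:poly}
Every $f\in\mP$ maps $F$ into $K$ and has degree at most $h/w$. For each $b\in K$, exactly $\kappa^{2^n-n-1}$ members of $\mP$ have constant term $b$ and coefficient of $x$ equal to $1$.
\end{lemma}
\begin{proof}
For $x\in F$ we have $(x^I)^\kappa=x^{I+1}$, so $f(x)^\kappa=f(x)$. The degree is at most $1+\kappa+\dots+\kappa^{n-1}=h/w$. On a translation orbit of $j$ subsets, the coefficients are determined by one arbitrary element of $\F_{\kappa^j}$. The orbit sizes add up to $2^n$, and the orbits of $\emptyset$ and $\{0\}$ have sizes $1$ and $n$.
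\end{proof}

\noindent\textbf{Construction.}
\begin{enumerate}
\itemindent12pt
\item[Step 1:] Let $\pi$ send each element of $K$ to its $\Gamma$-orbit. The orbits are the frequencies, and we denote the orbit $U$ by $\infty$. Let $B$ contain one point of each free orbit.
\item[Step 2:] Let $\mB$ consist of the $f\in\mP$ whose constant term lies in $B$ and whose coefficient of $x$ is $1$.
\item[Step 3:] Put $\bs_f=\big(\pi(f(\theta^i))\big)_{0\le i<N}$ and $\mS=(\bs_f)_{f\in\mB}$.
\end{enumerate}

\begin{theorem}\label{thm:base}
The set $\mS$ has parameters $(N,\,|B|\kappa^{2^n-n-1},\,{\le}Rh;\,\ell)$, where $|B|=e$ if $R\ge2$ and $|B|=\ell$ if $R=1$. The frequency $\infty$ occurs at most $h$ times in each sequence.
\end{theorem}
\begin{proof}
The size and the alphabet are given by Lemmas \ref{l:orbits} and \ref{l:poly}. Let $f_1,f_2\in\mB$ have constant terms $b_1,b_2$. The correlation of $\bs_{f_1}$ and $\bs_{f_2}$ at delay $\tau$ counts the $x\in F^*$ that are a root of at least one of the $Rw$ polynomials
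\[
f_2(\theta^\tau x)-gf_1(x)-u\qquad(g\in G,\ u\in U).
\]
Suppose that one of them is the zero polynomial. Its constant term gives $b_2=gb_1+u$. By the choice of $B$, this forces $b_1=b_2$, $g=1$ and $u=0$. The coefficient of $x$ then gives $\theta^\tau=1$, and so $f_1=f_2$. Hence for a nontrivial triple all $Rw$ polynomials are nonzero, and together they have at most $Rw\cdot h/w=Rh$ roots.

Finally, $\infty$ occurs in $\bs_f$ at the roots of the $w$ nonconstant polynomials $f-u$ with $u\in U$. There are at most $h$ of these roots.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:explicit}]
For the first statement, take $K=\F_{q^d}$, the subgroup $G\le\F_q^*$ of order $r$, and an $\F_q$-subspace $U\subset K$ of dimension $t+d-m$. For the second, take $K=\F_\kappa$, $R=(\kappa-1)/e$ and $U=\{0\}$, so that $Rh=N/e$. In both cases \eqref{eq:data} holds and Theorem \ref{thm:base} applies.
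\end{proof}

\begin{ex}
Let $q=361$, $m=1$, $t=0$ and $r=40$. The set of \cite{DY,NX} has parameters $(360,9,40;10)$. Taking $\kappa=19$ gives a $(360,171,{\le}40;10)$ set. Similarly, $q=343$ and $\kappa=7$ enlarge the $(342,3,114;4)$ set to a $(342,7203,{\le}114;4)$ set.
\end{ex}

\section{Rebalancing the frequencies}
The next lemma applies to any FHS set in which one frequency is rare. The colouring argument in its proof is that of Janson \cite{Jan}.

\begin{lemma}\label{l:dilute}
Let $R\ge1$, and let $\mS$ be an $(N,M,{\le}Rh;\ell)$ FHS set in which some frequency $\infty$ occurs at most $h$ times in each sequence. Suppose that $N\le P:=(eR+1)h$. Put $D=Rh/\ell$ and $L=\ln(M^2N)$. Then there is an FHS set with the same length, size and alphabet such that
\begin{equation}\label{eq:dilute}
H_m\le\frac P\ell+\Big(1-\frac1R\Big)\frac h\ell+6\sqrt{DL}.
\end{equation}
\end{lemma}
\begin{proof}
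The first two terms on the right add up to $Rh-(1-1/R)^2D$. If $D\le L$, then $6\sqrt{DL}\ge D$ and $\mS$ itself satisfies \eqref{eq:dilute}. So assume that $D>L$. Replace each entry of each sequence by $\infty$, independently, with probability
\[
\rho=\frac{R-1}{R\ell}.
\]
Fix a nontrivial triple $(\bx,\by,\tau)$, and let $H'$ be its new correlation.

The entries $x_i$ and $y_{i+\tau}$ are replaced independently of each other. If neither is replaced, their agreement is unchanged. If exactly one is replaced, they agree when the other is $\infty$. If both are replaced, they agree. Therefore
\begin{align*}
\E H'&\le(1-\rho)^2Rh+2\rho(1-\rho)h+\rho^2P
=h\big(R-2\rho(R-1)+\rho^2(\ell R-1)\big)\\
&\le h\big(R-\rho(R-1)\big)=Rh-(1-1/R)^2D .
\end{align*}

Let $W_i\in\{0,\pm1\}$ be the change in the indicator of $x_i=y_{i+\tau}$. The expected number of coincidences destroyed is at most $2\rho Rh$. The expected number created is at most $2\rho h+\rho^2N$. Since $\rho(R+1)\le R/\ell$, $\rho\le1/\ell$ and $N\le\ell Rh$, we get
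\[
\sum_i\E W_i^2\le2\rho(R+1)h+\rho^2N\le3D .
\]
If $\bx$ and $\by$ are different members, the $W_i$ are independent. Otherwise $W_i$ depends only on the entries $i$ and $i+\tau$, and the graph joining $i$ to $i\pm\tau$ has a proper $3$-colouring. In either case the $W_i$ split into three classes, each consisting of independent variables.

Put $s=\frac13\sqrt{L/D}\le\frac13$. Since $\exp(z)\le1+z+z^2$ for $|z|\le1$, we have
\[
\E\exp(3sW_i)\le\exp(3s\,\E W_i+9s^2\,\E W_i^2).
\]
H\"older's inequality over the three classes gives
\[
\E\exp\big(s(H'-\E H')\big)\le\exp\Big(3s^2\sum_i\E W_i^2\Big)\le\exp(9s^2D)=\exp(L).
\]
As $6s\sqrt{DL}=2L$, Markov's inequality shows that $H'>\E H'+6\sqrt{DL}$ with probability at most $\exp(-L)=1/(M^2N)$. There are fewer than $M^2N$ nontrivial triples, so some outcome satisfies \eqref{eq:dilute}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
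We apply Theorem \ref{thm:base} with the following data, and keep the stated number $M$ of sequences. In rows (a) and (b), $G\le\F_q^*$ and $U$ is an $\F_q$-subspace. In rows (c) and (d), $U=\{0\}$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c|c|c}
\hline
 & $\kappa$ & $R$ & $w$ & $h$ & $P$ & $M$\\ \hline\hline
(a) & $q^m$ & $r$ & $q^t$ & $q^t$ & $q^m$ & $e$\\
(b) & $q^{m/2}$ & $r$ & $q^{t-m/2}$ & $q^t+w$ & $q^m+\kappa$ & $e\kappa$\\
(c) & $q^m$ & $N/e$ & $1$ & $1$ & $q^m$ & $e$\\
(d) & $q^{m/2}$ & $(\kappa-1)/e$ & $1$ & $\kappa+1$ & $q^m+\kappa$ & $e\kappa$\\ \hline
\end{tabular}
\end{center}
In every row $P\ge N$, so Lemma \ref{l:dilute} applies.

In rows (a) and (b) we have $Rh\le\frac43rq^t$, because $\kappa\ge3$. In rows (c) and (d) we have $Rh=N/e\le(r+1)q^t$. So always $Rh\le3(r-1)q^t$, that is, $D\le3\Delta$. Also $e\le\kappa-1$ gives $M\le N$, so $L\le3\ln N$. Hence
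\[
6\sqrt{DL}\le18\sqrt{\Delta\ln N}.
\]

Now consider the first two terms of \eqref{eq:dilute}, and note that $(1-1/r)q^t/\ell=\Delta/r$. Their sum is at most
\[
\frac{q^m}{\ell}+\frac\Delta r+\frac{2q^{m/2}}{\ell}\ \text{ in (a) and (b)},\qquad
\frac{q^m}{\ell}+\frac{2q^{m/2}}{\ell}\ \text{ in (c) and (d)}.
\]
Here we used $w\le\kappa$ in (b) and $(1-1/R)(\kappa+1)\le\kappa$ in (d). By \eqref{eq:Delta}, $2q^{m/2}/\ell\le\sqrt{8\Delta}\le4\sqrt{\Delta\ln N}$. This proves the four rows.

If $\Delta\ge2000\ln N$, then $22\sqrt{\Delta\ln N}<\Delta/2$, so $H_m<rq^t$ by \eqref{eq:gap}. The last assertion follows from \eqref{eq:Delta}.
\end{proof}

\begin{ex}
Let $q=7$, $m=24$, $t=20$ and $r=6$, so that $\ell=401$. The set of \cite{NX} has $400$ sequences, and its correlation exceeds $q^m/\ell$ by about $10^{15}$. Row (d) gives $400\cdot7^{12}$ sequences with an excess below $5\cdot10^9$.
\end{ex}

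\section{Lower bounds and optimal FHS sets}
In the three lemmas of this section, $N\ge2$ and $k\ge2$ are arbitrary integers. The first is the Plotkin bound for a shortened code.

\begin{lemma}\label{l:short}
Consider an $(N,M,{\le}\lambda;k)$ FHS set with $\delta:=N-1-(\lambda-1)k>0$ and $1\le\lambda<N$. Let $v$ be the number of words that have a given frequency in a given position. Then $v\le k(N-\lambda)/\delta$. If equality holds, then in every other position these $v$ words show each frequency exactly $v/k$ times.
\end{lemma}
\begin{proof}
Count agreements in the other $N-1$ positions over all $v^2$ ordered pairs of these words. By the Cauchy--Schwarz inequality,
\[
(N-1)\frac{v^2}{k}\le v(N-1)+v(v-1)(\lambda-1).
\]
This rearranges to the bound. Equality forces equality in Cauchy--Schwarz at each position.
\end{proof}

\begin{lemma}\label{l:BRC}
Suppose that $k\mid N$ and that an $(N,k,{\le}N/k;k)$ FHS set exists. If $k$ is even, then $N$ is a square. If $k$ is odd, then \eqref{eq:BRC} has a nonzero integer solution.
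\end{lemma}
\begin{proof}
Put $\mu=N/k$. Lemma \ref{l:short} gives $v\le N$. There are $kN$ words, so $v=N$ for every frequency and position. By the equality case, any two distinct positions show each ordered pair of frequencies in exactly $\mu$ words.

Let $A$ be the $k\times k$ matrix whose $(i,j)$ entry is the number of occurrences of frequency $j$ in sequence $i$. Each column of $A$ has sum $N$. The $(j,j')$ entry of $A^TA$ is the sum over $\tau$ of the number of words with $j$ in position $0$ and $j'$ in position $\tau$. Hence
\[
A^TA=NI+(N-1)\mu J,
\]
where $J$ is the all-one matrix. Let $Z\subset\mathbb Q^k$ be the space of vectors with coordinate sum zero, and let $\varphi$ be the sum of squares restricted to $Z$. Then $A$ maps $Z$ into $Z$, and $\varphi(Az)=N\varphi(z)$. So $\varphi$ and $N\varphi$ are equivalent over $\mathbb Q$. The form $\varphi$ has dimension $k-1$ and determinant $k$ modulo squares.

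Comparing determinants shows that $N^{k-1}$ is a square, which settles the case of even $k$. Let $k$ be odd. Multiplying a form of dimension $j$ and determinant $d_0$ by $N$ multiplies its Hasse invariant at a place $p$ by the Hilbert symbol $\big(N,(-1)^{j(j-1)/2}d_0^{\,j-1}\big)_p$. Thus $\big(N,(-1)^{(k-1)/2}k\big)_p=1$ for all $p$. By the Hasse--Minkowski theorem \cite[Chapter IV]{Ser}, equation \eqref{eq:BRC} has a nonzero solution.
\end{proof}

The third lemma is a simplified form of Levenshtein's bound \cite{Lev}.

\begin{lemma}\label{l:cubic}
Put $\sigma=N(k-1)/k^2$, and let $\epsilon>0$ satisfy $2\epsilon^2\le\sigma$. Every $(N,M,{\le}N/k+\epsilon;k)$ FHS set has
\[
M\le\Big(1-\frac1k\Big)\frac{\epsilon\,(k+1/\epsilon)^2}{1-\epsilon^2/\sigma}.
\]
\end{lemma}
\begin{proof}
Choose two words independently and uniformly. Let $\xi_i$ be the indicator that they agree in position $i$, minus $1/k$, and put $Y=\sum_i\xi_i$. Each $\xi_i$ is a positive semidefinite kernel on the words. So is every product of the $\xi_i$, and hence every such product has nonnegative mean. Since $\xi_i^2=(1-2/k)\xi_i+(k-1)/k^2$, we obtain $\E Y\ge0$, $\E Y^2\ge\sigma$ and $\E Y^3\ge0$.

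Put $a=\sigma/\epsilon\ge2\epsilon$ and
\[
\Phi=(Y-\epsilon)(Y+a)^2=Y^3+(2a-\epsilon)Y^2+a(a-2\epsilon)Y-\epsilon a^2 .
\]
Then $\E\Phi\ge(2a-\epsilon)\sigma-\epsilon a^2=\sigma^2/\epsilon-\epsilon\sigma$. On the other hand, $\Phi\le0$ unless the same word is chosen twice, in which case $Y=k\sigma$. Hence $\E\Phi\le k\sigma^3(k+1/\epsilon)^2/(MN)$. Comparing the two bounds and using $k\sigma/N=1-1/k$ gives the claim.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:opt}]
(i) Let $G\le F^*$ have order $\mu=N/k$. The parity assumption means that $-1\in G$. The frequencies will be the $k$ cosets of $G$. Put $\chi(y)=yG$ for $y\ne0$, and $\chi(0)=G$. Take the $k$ sequences $(\chi(\theta^i+a))_{0\le i<N}$, where $a$ runs through a set of coset representatives. These are Sidel'nikov-type sequences as in \cite{DY,HY,CY}, except that the value at the zero of $\theta^i+a$ is the same in all of them.

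Let $a,b$ be representatives and $c=\theta^\tau$, with $a\ne b$ or $c\ne1$. If $\chi(x+a)=\chi(cx+b)$, then one of the following holds:
\begin{itemize}
\item[(A)] $cx+b=g(x+a)$ for some $g\in G$;
\item[(B)] $x=-a$ and $b-ca\in G$;
\item[(C)] $x=-b/c$ and $-(b-ca)/c\in G$.
\end{itemize}
In (A), each $g\ne c$ gives at most one $x$. The value $g=c$ gives none, since $b=ca$ with $c\in G$ would force $a=b$ and $c=1$. So (A) has at most $\mu$ solutions, and at most $\mu-1$ if $c\in G$. If both (B) and (C) occur, then $c\in-G=G$. The total is therefore at most $\mu+1$. Optimality follows from Lemma \ref{l:BRC}.

(ii) Here $\ell=q^{m-t}\ge9$, $w=q^{t-m/2}$ and $q^{m/2}=w\ell$. The set has $M=\ell^2w$ sequences and $H_m\le q^t+w$. Since $w$ and $\ell^2$ are powers of $q$, the assumption on $t$ gives $2\le w\le\ell^2/2$.

Suppose that some set of the same size has $H_m\le q^t+w-1=N/\ell+\epsilon$, where $\epsilon=w-1+1/\ell$. With $k=\ell$ we have $\sigma=(\ell-1)(w^2-\ell^{-2})$. Also $1\le\epsilon\le w-1/\ell$, so $\epsilon^2/\sigma\le1/(\ell-1)$. Lemma \ref{l:cubic} gives
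\[
M\le\frac{(\ell-1)^2}{\ell(\ell-2)}\Big(\ell^2\epsilon+2\ell+\frac1\epsilon\Big)\le\frac{(\ell-1)^2}{\ell(\ell-2)}\big(M-\ell^2+3\ell+1\big).
\]
This says that $M\ge(\ell-1)^2(\ell^2-3\ell-1)$. For $\ell\ge9$ the right side exceeds $\ell^4/2$, which contradicts $M=\ell^2w\le\ell^4/2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:limits}]
For $M=e$ and $k=\ell$, the bound \eqref{eq:PF} is $\lceil(N-\eta)/\ell\rceil$, where $\eta=eN/(eN-1)$. We have $1<\eta\le2$, and $\eta<2$ if $e\ge2$.

(i) By \eqref{eq:gap}, this bound is at most $rq^t$. It equals $rq^t$ exactly when
\[
\eta<N-(rq^t-1)\ell=e-(r-1)q^t,
\]
that is, when $e\ge(r-1)q^t+2$. In that case Lemma \ref{l:short} applies with $\lambda=rq^t$ and $\delta=\ell-2-\ell\Delta$. Summing over the $\ell$ frequencies in one position gives $MN<\ell^2N/\delta$, as required.

(ii) Write $N=\nu\ell+1$. The Peng--Fan bound is then $\nu$. Suppose that it is met. Lemma \ref{l:short} with $\lambda=\nu$ and $\delta=\ell$ gives $v\le N-\nu=(eN+1)/\ell$. Some frequency has $v\ge eN/\ell$, and since $v$ is an integer, equality holds for it. The equality case gives $\ell\mid v$, so $\ell^2\mid eN+1$, a contradiction.

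Now fix an even $e$. By Dirichlet's theorem, there are infinitely many primes $q>2e$ with $q\equiv1\pmod e$ and $q\equiv2\pmod{\ell^2}$. Take $r=(q-1)/e$, any $m$ with $q^m\equiv2\pmod{\ell^2}$, and $t=m-1$. Then $N\equiv1$ and $eN+1\equiv\ell\pmod{\ell^2}$.

(iii) Apply Lemma \ref{l:cubic} with $k=\ell$ and $\epsilon=q^{m/2}/(5\ell)\ge1$. Here $\epsilon^2/\sigma=q^m/(25eN)\le1/2$. So $H_m\le N/\ell+\epsilon$ would give
\[
M\le2\epsilon\Big(1-\frac1\ell\Big)(\ell+1)^2=\frac25\Big(1+\frac1\ell\Big)^2eq^{m/2}<eq^{m/2}.\qedhere
\]
\end{proof}

\begin{ex}
Let $q=7$, $m=4$, $t=3$ and $r=2$. The set of \cite{NX} has parameters $(2400,3,686;4)$. Theorem \ref{thm:opt}(i) gives an optimal $(2400,4,601;4)$ set.
\end{ex}

\begin{ex}
For $q=3$, $m=6$ and $t=4$, Theorem \ref{thm:opt}(ii) gives an optimal $(728,243,84;9)$ set. The Peng--Fan bound for these parameters is $81$, and the Lempel--Greenberger set of the same length and alphabet has $9$ sequences.
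\end{ex}

\section{Conclusion}
Once $\Delta$ exceeds a constant multiple of $\ln N$, the correlation of the sets of \cite{NX} can always be lowered. For even $m$ and $t\ge m/2$, their size can be multiplied by $q^{m/2}$ at the same time. The Peng--Fan bound itself cannot always be reached.

We have not determined the least possible correlation for all parameters. The sets of Theorem \ref{thm:main} are obtained probabilistically, and we do not claim that they are optimal. We do not know whether the term $\Delta/r$ can be removed from rows (a) and (b). Because of this term, those two rows beat fully random sequences only while $\Delta\ll r^2\ell\ln N$, which for fixed $q$ means $t$ up to about $2m/3$. Rows (c) and (d) have no such limitation. It also remains open whether row (b) has an analogue when $q^m$ is not a square, and whether the factor $\sqrt{\ln N}$ in row (d) is necessary.

\end{document}
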